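\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,esint,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\ns}{\nabla_{\!s}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[The optimal range of self-improvement]{The optimal range of self-improvement for fractional $p$-Laplacian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 47G20, 35B65, 35R05}
\keywords{fractional $p$-Laplacian; measurable kernel; self-improving property; very weak solution; counterexample}

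\begin{document}
\begin{abstract}
We show that the largest gain of differentiability for equations of fractional $p$-Laplacian type with measurable kernels and ellipticity ratio $M$ is $s(1-s)M^{-1/p}$, up to factors depending only on $p$. This holds in every dimension, for all $0<s<1<p<\infty$, and also for regional operators. The corresponding gain of integrability is $M^{-1/p}$, and solutions lying below the energy space by the same amounts are weak solutions. Examples singular on Cantor sets show that all four bounds have the optimal order.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge1$, $0<s<1<p<\infty$, and let $\Omega\subset\R^n$ be open. We study
\begin{equation}\label{eq:main}
\mathcal L u(x)\coloneqq \mathrm{p.v.}\int_E K(x,y)\phi(u(x)-u(y))\,dy=f(x)\quad\text{in }\Omega .
\end{equation}
Here $E=\R^n$ gives an operator of \emph{fractional $p$-Laplacian} type, and $E=\Omega$ gives its \emph{regional} version. The functions $K$ and $\phi$ are measurable, $K$ is symmetric, and for some $\Lambda,\lambda\ge1$
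\begin{equation}\label{eq:ass}
\Lambda^{-1}\le K(x,y)|x-y|^{n+sp}\le\Lambda,\qquad |\phi(t)|\le\lambda|t|^{p-1},\qquad \phi(t)t\ge\lambda^{-1}|t|^p .
\end{equation}
We call $M\coloneqq(\Lambda\lambda)^2$ the \emph{ellipticity ratio}.

For $p=2$, Bass and Ren \cite{BR} proved a nonlocal form of Meyers' estimate \cite{Mey}, and Kuusi, Mingione and Sire \cite{KMS} found that weak solutions also gain differentiability. For linear equations, perturbation arguments reach exponents on both sides of the energy space \cite{ABES,MS}. Schikorra \cite{Sch} used a nonlinear commutator to obtain, for regional operators with $p\ge2$, the implication
\begin{equation}\label{eq:impl}
f\in \big(W_0^{s-\ep(p-1),p}(B)\big)^*\ \text{for all balls }B\Subset\Omega\quad\Longrightarrow\quad u\in W^{s+\ep,p}_{\loc}(\Omega)\qquad(0<\ep<\ep_0)
\end{equation}
for weak solutions. He also stated, omitting the proof, a result on very weak solutions of the model equation with $p>2$. Lee and Song \cite{LS} proved \eqref{eq:impl} for both operators and all $p>1$, with an unspecified $\ep_0=\ep_0(n,s,p,\Lambda,\lambda)$. Larger gains are known when the coefficient has small mean oscillation \cite{DN,SS}.

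Much less is known in the opposite direction. Balci, Diening, Kassmann and Lee \cite{BDKL} asked for upper bounds on the gain that are sharp in terms of the coefficient. For $p=2$ and $n\ge2$ they constructed solutions $|x|^{-\delta}x_1$ with $0<\delta\le\frac12$. These belong to $W^{t,2}_{\loc}$ for every $t<1$, so they do not restrict $\ep_0$. We determine the best $\ep_0$ up to a factor depending only on $p$.

\subsection{The range of self-improvement}
For a pair $(t,q)$ near $(s,p)$ put
\[
\hat t\coloneqq s-(p-1)(t-s),\qquad \hat q\coloneqq\frac{q}{q-p+1}.
\]
Suppose that $u\in W^{t,q}_{\loc}(\Omega)$ for some $t\in(0,1)$ and $q>\max\{1,p-1\}$ with $\hat t<1$, and that $\int_E|u|^{p-1}(1+|x|)^{-n-sp}dx<\infty$. We call $u$ a \emph{solution} of \eqref{eq:main} if
\[
\int_E\int_EK(x,y)\phi(u(x)-u(y))(\xi(x)-\xi(y))\,dx\,dy=\langle f,\xi\rangle\qquad\text{for all }\xi\in C_c^\infty(\Omega).
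\]
The integral converges absolutely by H\"older's inequality. A \emph{weak solution} is a solution in $W^{s,p}_{\loc}(\Omega)$. Dual norms and tails are defined in Section \ref{sec:pre}.

\begin{theorem}\label{thm:pos}
There is $c_0>0$, depending only on $p$, with the following property. Assume \eqref{eq:ass}, and let $(t_0,q_0)$ and $(t,q)$ belong to
\[
\mathcal R\coloneqq\big\{(t,q):\ |t-s|<c_0\,s(1-s)M^{-1/p},\ \ |q-p|<c_0M^{-1/p}\big\}.
\]
Let $u\in W^{t_0,q_0}_{\loc}(\Omega)$ be a solution of \eqref{eq:main}. If $B_{2R}\Subset\Omega$ and $f\in(W_0^{\hat t,\hat q}(B_{2R}))^*$, then $u\in W^{t,q}(B_R)$ and
\[
[u]_{W^{t,q}(B_R)}\le C\|f\|_{(W_0^{\hat t,\hat q}(B_{2R}))^*}^{\frac1{p-1}}+CR^{\frac nq-t}\Big(R^{t_0-\frac n{q_0}}[u]_{W^{t_0,q_0}(B_{2R})}+\tail(u-(u)_{B_{2R}};B_{2R})\Big),
\]
where $C=C(n,s,p,M,t_0,q_0,t,q)$.
\end{theorem}

The choice $(t_0,q_0)=(s,p)$, $(t,q)=(s+\ep,p)$ gives \eqref{eq:impl} with $\ep_0=c_0s(1-s)M^{-1/p}$. The theorem also allows $q\ne p$, and it does not require $u$ to have finite energy.

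\subsection{Optimality}
Let $p'=p/(p-1)$ and
\[
\theta\coloneqq\min\{sp,\ p'(1-s)\}\in(0,1].
\]
This number is comparable to $s(1-s)$, with constants depending only on $p$.

\begin{theorem}\label{thm:neg}
There are $\kappa_0,C_0>0$, depending only on $p$, such that the following holds for all $n\ge1$ and $0<s<1$. Let $\ep\in\R$ satisfy $0<|\ep|\le\kappa_0\theta$, and let $\phi(t)=|t|^{p-2}t$. Then there are a symmetric kernel $K$ satisfying \eqref{eq:ass} with $\lambda=1$ and
\[
M\le C_0\,(\theta/|\ep|)^p,
\]
and a solution of $\mathcal Lu=0$ in $\R^n$, such that for all $R>0$, $0<t<1$ and $1\le q\le2p$,
\begin{equation}\label{eq:iff}
u\in W^{t,q}(B_R(0))\quad\Longleftrightarrow\quad t-\frac\theta q<s+\ep-\frac\theta p .
\end{equation}
\end{theorem}

For $\ep>0$ this is a weak solution outside $W^{s+\ep,p}_{\loc}$. For $\ep<0$ it has locally infinite energy, and is a nonlocal counterpart of Serrin's example \cite{Ser}.

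\begin{corollary}\label{cor}
For either type of operator, let $\ep^*$ be the supremum of those $\ep_0\le\min\{1-s,\frac s{p-1}\}$ for which \eqref{eq:impl} holds for all weak solutions of all equations with ellipticity ratio at most $M$. Then, for all $n\ge1$, $0<s<1<p<\infty$ and $M\ge1$,
\[
c(p)\,\frac{s(1-s)}{M^{1/p}}\le\ep^*\le C(p)\,\frac{s(1-s)}{M^{1/p}} .
\]
Moreover, for $M\ge M_0(p)$, Theorem \ref{thm:pos} fails, already for $f=0$, if any one of the four sides of $\mathcal R$ is moved outwards by a suitable factor $C(p)$.
\end{corollary}

\begin{remark}
We do not determine the exact value of $\ep^*$: the constants $c(p)$ and $C(p)$ above do not match. For linear second order equations, a dimension-free gain of integrability of order $M^{-1/2}$ is due to Iwaniec and Sbordone \cite{IS01}.
\end{remark}

The proof of Theorem \ref{thm:pos} follows the scheme of Iwaniec and Sbordone \cite{IS94}, which combines a Hodge projection with a nonlinear commutator of the kind studied in \cite{RW,Kal}. Its use for the order of differentiability goes back to \cite{Sch}. We add three things: a bound for the nonlocal projection that is uniform in $n$ and $s$, a truncated two-parameter commutator that needs no regularized problem, and a normalization that costs $M^{1/p}$ instead of $M$. For Theorem \ref{thm:neg} we prescribe $u$ and then construct the kernel.

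Section \ref{sec:pre} contains notation and the bound for the projection. Theorem \ref{thm:pos} is proved in Section \ref{sec:pos}. Section \ref{sec:cantor} prepares the examples, which are built in Section \ref{sec:large} for $sp\ge1$ and in Section \ref{sec:small} for $sp<1$.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
The constants implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend \emph{only on $p$}. Constants denoted by $C$ may depend on further parameters. We write
\[
m\coloneqq\min\{s,1-s\},\qquad J(t)\coloneqq|t|^{p-2}t,\qquad \delta g\coloneqq g(x)-g(y),
\]
and $(g)_B$ is the mean of $g$ over $B$. For measurable $a$ put
\[
\A_{a,E}u[\xi]\coloneqq\int_E\int_Ea(x,y)J(\delta u)\,\delta\xi\,\frac{dx\,dy}{|x-y|^{n+sp}},\qquad \A_a\coloneqq\A_{a,\R^n}.
\]
As in \cite{KMS2}, $\phi$ can be absorbed in the coefficient. Given a solution $u$, let $a=\Lambda\lambda K|x-y|^{n+sp}\phi(\delta u)/J(\delta u)$ where this is defined, and $a=1$ elsewhere. Then
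\begin{equation}\label{eq:red}
1\le a\le M,\qquad \A_{a,E}u=M^{1/2}f\quad\text{in }\Omega .
\end{equation}

\subsection{Function spaces and tails}
We use the seminorm $[v]_{W^{t,q}(U)}^q=\int_U\int_U|\delta v|^q|x-y|^{-n-tq}dx\,dy$, and set
\begin{align*}
\|f\|_{(W_0^{t,q}(B))^*}&\coloneqq\sup\big\{\langle f,\xi\rangle:\xi\in C_c^\infty(B),\ [\xi]_{W^{t,q}(\R^n)}\le1\big\},\\
\tail(u;B_R(x_0))^{p-1}&\coloneqq R^{sp}\int_{E\setminus B_R(x_0)}\frac{|u(x)|^{p-1}}{|x-x_0|^{n+sp}}\,dx .
\end{align*}
We use the fractional Poincar\'e inequality and the standard embedding on balls \cite{Tri}
\begin{equation}\label{eq:emb}
W^{t_1,q_1}(B)\hookrightarrow W^{t_2,q_2}(B)\qquad\text{if }t_2<t_1\text{ and }t_2-\tfrac n{q_2}<t_1-\tfrac n{q_1}.
\end{equation}

\subsection{The projection onto nonlocal gradients}
Write $h=r\omega$, let $\sigma$ be the uniform probability measure on $S^{n-1}$, and equip the pairs $(x,h)$ with the measure $d\nu=dx\,d\sigma(\omega)\,dr/r$. The pairing with respect to $\nu$ is $\langle\cdot,\cdot\rangle$. Let $L^q_\tau$ be the space with norm $\|F\|_{q,\tau}=\||h|^{-\tau}F\|_{L^q(\nu)}$. Its dual is $L^{q'}_{-\tau}$. Put
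\[
\ns v(x,h)\coloneqq\frac{v(x+h)-v(x)}{|h|^s},\qquad\text{so that}\qquad [v]_{W^{s+\tau,q}(\R^n)}=|S^{n-1}|^{1/q}\|\ns v\|_{q,\tau}.
\]
By the Fourier transform, $\ns^*\ns=A(-\Delta)^s$ with
\[
A=\int_0^\infty\frac{2-2\cos r}{r^{1+2s}}\,dr\int|\omega_1|^{2s}d\sigma\gtrsim m^{-1}n^{-s}.
\]
Here we used that $\sigma\{n\omega_1^2\ge\frac12\}\ge\frac1{12}$, by the Paley--Zygmund inequality.

Let $\mathcal S_0$ be the span of the products $\psi(x)\chi(h)$ with $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$ and $\chi\in C_c(\R^n\setminus\{0\})$. It is dense in every finite intersection of spaces $L^q_\tau$ with $1<q<\infty$. On $\mathcal S_0$ define the symmetric operator
\[
P\coloneqq A^{-1}\ns(-\Delta)^{-s}\ns^* .
\]

\begin{lemma}\label{lem:P}
Let $1<q<\infty$ and $|\tau|\le m/2$. Then $P$ extends to $L^q_\tau$ with norm at most $C(q)$, where $C(q)$ is locally bounded and independent of $n,s,\tau$. The extensions are consistent and symmetric, and:
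\begin{enumerate}
\item $P\ns v=\ns v$ for $v\in W^{s+\tau,q}(\R^n)$;
\item if each of $G_1,G_2$ lies in one of these spaces and $\langle G_1,\ns\xi\rangle=\langle G_2,\ns\xi\rangle$ for all $\xi\in C_c^\infty(\R^n)$, then $PG_1=PG_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=(-\Delta)^{1/2}$, $D_rv(x,\omega)=v(x+r\omega)-v(x)$ and $\ell=r/\sqrt n$. Stein \cite{St} proved that $\|\nabla v\|_q\le C(q)\|Hv\|_q$ with a constant independent of $n$. Since $\int|\omega\cdot z|^qd\sigma\le C(q)n^{-q/2}|z|^q$, we obtain
\[
\|D_rv\|_{L^q(dx\,d\sigma)}\le\min\{2\|v\|_q,\ C(q)\ell\|Hv\|_q\}.
\]
These are the cases $\alpha=0,1$ of
\begin{equation}\label{eq:Dr}
\|D_rH^{-\alpha}v\|_{L^q(dx\,d\sigma)}\le C(q)\,\ell^\alpha\|v\|_q\qquad(0\le\alpha\le1).
\end{equation}
For $0<\alpha<1$, split $H^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty y^{\alpha-1}e^{-yH}dy$ at $y=\ell$. The Poisson semigroup is contractive, so the first part has norm at most $\ell^\alpha/\Gamma(\alpha+1)\le2\ell^\alpha$. For the second part, the operator
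\[
H\int_\ell^\infty y^{\alpha-1}e^{-yH}dy=\ell^{\alpha-1}e^{-\ell H}-(1-\alpha)\int_\ell^\infty y^{\alpha-2}e^{-yH}dy
\]
has norm at most $2\ell^{\alpha-1}$, and $\Gamma(\alpha)\ge1$. This proves \eqref{eq:Dr}.

Regard $F$ as a function of $r$ with values in $L^q(dx\,d\sigma)$. The kernel of $P$ with respect to $dr'/r'$ is
\[
A^{-1}(rr')^{-s}\,(D_rH^{-\alpha})(D_{r'}H^{-\alpha'})^*\qquad\text{whenever }\alpha+\alpha'=2s .
\]
Take $(\alpha,\alpha')=(s+m,s-m)$ if $r\le r'$, and the reverse otherwise. By \eqref{eq:Dr} for $q$ and $q'$, the kernel has norm at most $C(q)\,m\min\{r/r',r'/r\}^m$. Since $\int_\R me^{-(m-|\tau|)|z|}dz\le4$, Young's convolution inequality gives the bound. Consistency and symmetry follow by density.

For $F\in\mathcal S_0$ we have $PF=\ns\xi$ with a Schwartz function $\xi$, and $\ns^*PF=\ns^*F$. The second fact gives $\langle P\ns v,F\rangle=\langle\ns v,F\rangle$ for $v\in C_c^\infty$, hence (1). The hypothesis of (2) extends to Schwartz functions, so the first fact gives $\langle PG_1-PG_2,F\rangle=0$.
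\end{proof}

\section{Nonlinear commutators and self-improvement}\label{sec:pos}
For a function $F(x,h)$ and $k=(i,j)\in\mathbb Z^2$, put $|k|=|i|+|j|$ and
\[
F_k\coloneqq F\,\one_{\{e^i\le|F|<e^{i+1},\ e^j\le|h|^{-m/2}<e^{j+1}\}} .
\]
If $F$ lies in one of the spaces $L^q_\tau$, then $F=\sum_kF_k$ in that space, and each $F_k$ lies in all of them. Let $\eta_0=\frac12\min\{1,p-1\}$.

\begin{lemma}\label{lem:off}
For $T\in\{P,I-P\}$ and any two such functions $F,Z$,
\[
|\langle J(Z_l),TF_k\rangle|\lesssim e^{-\eta_0|k-l|}\big(\|F_k\|_{p,0}^p+\|Z_l\|_{p,0}^p\big).
\]
\end{lemma}
\begin{proof}
Let $k=(i,j)$ and $l=(i',j')$. Take $p/q=1\pm\eta_0$ and $\tau=\pm m/2$, with independent signs. Then
\[
\|F_k\|_{q,\tau}\,\|J(Z_l)\|_{q',-\tau}\lesssim e^{(i-i')(1-p/q)+2(j-j')\tau/m}\,\|F_k\|_{p,0}^{p/q}\|Z_l\|_{p,0}^{p/q'} .
\]
Choose the signs so that both terms in the exponent are nonpositive, and apply Lemma \ref{lem:P} and Young's inequality.
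\end{proof}

Put $\beta_0=m/(4p)$. We take $c_0$ so small that every $(t,q)\in\mathcal R$ satisfies $|t-s|<\beta_0/4$ and $|q-p|<\eta_0$.

\begin{lemma}[Global estimate]\label{lem:global}
If $c_0=c_0(p)$ is small enough, the following holds. Let $1\le a\le M$, $(t_0,q_0),(t,q)\in\mathcal R$ and $v\in W^{t_0,q_0}(\R^n)$. If
\[
|\A_av[\xi]|\le N[\xi]_{W^{\hat t,\hat q}(\R^n)}\qquad\text{for all }\xi\in C_c^\infty(\R^n),
\]
then $[v]_{W^{t,q}(\R^n)}^{p-1}\lesssim N$.
\end{lemma}
\begin{proof}
Let $\tau=t-s$, $\tau_0=t_0-s$ and $F=\ns v\in L^{q_0}_{\tau_0}$, and read $a$ as $a(x+h,x)$. Then $aJ(F)\in L^{q_0/(p-1)}_{(p-1)\tau_0}$. By the Hahn--Banach theorem there is $G$ with
\[
\|G\|\coloneqq\|G\|_{\frac q{p-1},(p-1)\tau}\le|S^{n-1}|^{-\frac{p-1}q}N,\qquad\langle aJ(F),\ns\xi\rangle=\langle G,\ns\xi\rangle\quad(\xi\in C_c^\infty).
\]
Lemma \ref{lem:P} gives $PF=F$ and $P(aJ(F))=PG$. It suffices to prove $\|F\|_{q,\tau}^{p-1}\lesssim\|G\|$.

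Let $w^{q,\tau}_{(i,j)}=\exp((q-p)i+2q\tau j/m)$. Then $\sum_kw_k^{q,\tau}\|Y_k\|_{p,0}^p\asymp\|Y\|_{q,\tau}^q$ for every $Y$. For $L>0$ define
\[
w_k\coloneqq\min\{w_k^{q,\tau},Lw_k^{q_0,\tau_0}\},\qquad \mathcal E(Y)\coloneqq\sum_kw_k\|Y_k\|_{p,0}^p,\qquad S\coloneqq\sum_kw_k\int a|F_k|^pd\nu .
\]
Because of the truncation, $\mathcal E(F)\le S<\infty$. For every $L$,
\begin{equation}\label{eq:lip}
|\log w_k-\log w_l|\le\varkappa|k-l|,\qquad\varkappa\coloneqq4pc_0M^{-1/p},
\end{equation}
and we may assume $4pc_0\le\eta_0/2$. With $T=I-P$ we have
\[
S=\sum_kw_k\langle aJ(F),TF_k\rangle+\sum_kw_k\langle G,PF_k\rangle\eqqcolon S_1+S_2 .
\]

\textbf{The commutator $S_1$.} Define $Z$ by $aJ(F)=M^{1/p}J(Z)$. Then
\[
|Z|^p=(a/M)^{\frac1{p-1}}a|F|^p\le a|F|^p .
\]
At each point the indices of $Z$ and $F$ differ by at most $1+\frac{\log M}{p-1}$. Since $\varkappa\log M\lesssim1$, \eqref{eq:lip} gives $\mathcal E(Z)\lesssim S$. For each $l$ we have $\sum_k\langle J(Z_l),TF_k\rangle=\langle J(Z_l),TF\rangle=0$. Therefore
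\[
S_1=M^{1/p}\sum_{k,l}(w_k-w_l)\langle J(Z_l),TF_k\rangle .
\]
The rearrangement is allowed, since the series with $w_k+w_l$ converges absolutely by Lemma \ref{lem:off} and \eqref{eq:lip}. Now $|w_k-w_l|\le\varkappa|k-l|e^{\varkappa|k-l|}\min\{w_k,w_l\}$, so Lemma \ref{lem:off} yields
\[
|S_1|\lesssim\varkappa M^{1/p}\big(\mathcal E(F)+\mathcal E(Z)\big)\lesssim c_0S .
\]

\textbf{The term $S_2$.} For $\vartheta>0$ define $Y$ by $G=\vartheta J(Y)$. By Lemma \ref{lem:off}, \eqref{eq:lip} and $w\le w^{q,\tau}$,
\[
|S_2|\lesssim\vartheta\big(\mathcal E(F)+\mathcal E(Y)\big)\lesssim\vartheta S+\vartheta^{1-\frac q{p-1}}\|G\|^{\frac q{p-1}} .
\]
Choose $c_0$ and $\vartheta$ small in terms of $p$. Then $S\lesssim\|G\|^{q/(p-1)}$. Letting $L\to\infty$ finishes the proof by monotone convergence.
\end{proof}

\begin{lemma}[Localization]\label{lem:loc}
Let $u$ solve \eqref{eq:main}, let $B_2\Subset\Omega$ be centered at $0$, and let $1\le\rho'<\rho\le2$. Let $(t_0,q_0),(t,q)\in\mathcal R$ and $u\in W^{t_0,q_0}(B_\rho)$. Put $\mathcal T^{p-1}=\int_E|u|^{p-1}(1+|y|)^{-n-sp}dy$. Then
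\[
\|u\|_{W^{t,q}(B_{\rho'})}\le C\Big(\|u\|_{W^{t-\beta_0,q}(B_\rho)}+\mathcal T+\|f\|^{\frac1{p-1}}_{(W_0^{\hat t,\hat q}(B_2))^*}\Big)\eqqcolon CX,
\]
with $C=C(n,s,p,M,t,q,\rho,\rho')$.
\end{lemma}
\begin{proof}
We may assume $X<\infty$, and we use \eqref{eq:red}. Let $B=B_\rho$. Choose $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ on $B_{\rho'}$, and $\zeta\coloneqq\eta^{p-1}$ smooth. Then $v=\eta u\in W^{t_0,q_0}(\R^n)$. By Lemma \ref{lem:global} it is enough to show that $|\A_av[\xi]|\le CX^{p-1}$ whenever $\xi\in C_c^\infty(\R^n)$ and $[\xi]_{W^{\hat t,\hat q}(\R^n)}\le1$.

Put $\bar\xi=\xi-(\xi)_B$. By Poincar\'e's inequality, $\|\bar\xi\|_{L^{\hat q}(B)}+[\zeta\bar\xi]_{W^{\hat t,\hat q}(\R^n)}\le C$. Below, H\"older's inequality is always used with the exponents $\frac q{p-1}$ and $\hat q$, together with $sp=(p-1)t+\hat t$.

Outside $B\times B$, $\delta v$ vanishes unless $|x-y|\ge\dist(\operatorname{supp}\eta,\partial B)$. This region therefore contributes at most $C\|v\|_q^{p-1}$. On $B\times B$ we have
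\[
J(\delta v)\,\delta\xi=J(\delta u)\,\delta(\zeta\bar\xi)-J(\delta u)\,\bar\xi(y)\,\delta\zeta+\big[J(\delta v)-J(\eta(x)\delta u)\big]\delta\xi .
\]
By the equation, the first term contributes $M^{1/2}\langle f,\zeta\bar\xi\rangle$, up to an error from $(E\times E)\setminus(B\times B)$ of size at most $C\int_B|\bar\xi|(|u|^{p-1}+\mathcal T^{p-1})dx$. Both are bounded by $CX^{p-1}$.

For the other terms, write $r=|x-y|\le4$ and recall that $\delta v=\eta(x)\delta u+u(y)\delta\eta$ and
\[
|J(b+b')-J(b)|\lesssim|b'|^{p-1}+\one_{\{p>2\}}|b|^{p-2}|b'| .
\]
By Young's inequality, the second and third terms are bounded by
\[
C\big(r^{\beta_0}|\delta u|+r^{1-p\beta_0}|u(y)|\big)^{p-1}\big(r^{1-p\beta_0}|\bar\xi(y)|+|\delta\xi|\big).
\]
Since $1-p\beta_0>\max\{t,\hat t\}$, they also contribute at most $CX^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By translating, scaling and subtracting a constant, we may assume that $B_{2R}=B_2(0)$ and $(u)_{B_2}=0$. Then
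\[
\|u\|_{W^{t_0,q_0}(B_2)}+\mathcal T\le C[u]_{W^{t_0,q_0}(B_2)}+C\tail(u;B_2).
\]
If $q\le q_0$, then $W^{t_0,q_0}(B_2)\hookrightarrow W^{t-\beta_0,q}(B_2)$, and Lemma \ref{lem:loc} gives the result.

If $q>q_0$, choose $(t_i,q_i)\in\mathcal R$, $1\le i\le N$, such that $(t_N,q_N)=(t,q)$, $t_i<t$ for $0<i<N$, and $0<n/q_{i-1}-n/q_i<\beta_0/2$. By \eqref{eq:emb}, $W^{t_{i-1},q_{i-1}}\hookrightarrow W^{t_i-\beta_0,q_i}$ on balls. For $0<i<N$ we have $\hat t_i>\hat t$ and $\hat q_i>\hat q$. So \eqref{eq:emb}, applied to test functions on $B_3$, bounds the norm of $f$ in $(W_0^{\hat t_i,\hat q_i}(B_2))^*$ by its norm in $(W_0^{\hat t,\hat q}(B_2))^*$. Now apply Lemma \ref{lem:loc} $N$ times, on the balls of radii $2-i/N$.
\end{proof}

\section{Cantor sets and singular profiles}\label{sec:cantor}
Until the proof of Theorem \ref{thm:neg} we take $n=1$ and write
\[
\kappa\coloneqq\frac{|\ep|}\theta\le\kappa_0\le\frac1{4p},\qquad\gamma\coloneqq(p-1)\ep,\qquad d\coloneqq1-\theta,\qquad\alpha\coloneqq s+\ep-\frac\theta p .
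\]
Thus $|\gamma|\asymp\kappa\theta$ and $|\gamma|\le\theta/4$. We will decrease $\kappa_0$ finitely many times, in terms of $p$ only.

If $\theta=1$, let $\Gamma=\{0\}$ and let $\HH$ be the Dirac mass at $0$. If $\theta<1$, let $\ell_0=3^{-1/d}$. Starting from $[-\frac12\ell_0^{-N},\frac12\ell_0^{-N}]$, repeatedly replace each interval of length $\ell$ by its left, central and right subintervals of length $\ell_0\ell$. We call all these intervals \emph{cylinders}. The limit sets increase with $N\in\mathbb N$, and $\Gamma$ is their union. It is a closed null set containing $0$. Let $\HH$ be the measure on $\Gamma$ that gives each cylinder $Q$ the mass $|Q|^d$. In both cases we set $D(x)\coloneqq\dist(x,\Gamma)$ and call the components of $\R\setminus\Gamma$ \emph{gaps}.

\begin{lemma}\label{lem:cantor}
The following hold, with absolute constants.
\begin{enumerate}
\item[(a)] $\frac13r^d\le\HH(B_r(w))\le12r^d$ for $w\in\Gamma$ and $r>0$.
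\item[(b)] $\int_{B_r(x)}D^{-b}\,dy\lesssim\frac\theta{\theta-b}\,r^{1-b}$ for $x\in\R$, $r>0$ and $0<b<\theta$.
\item[(c)] $\int|x-w|^{-1-b}d\HH(w)\asymp(\theta+b)^{-1}D(x)^{-\theta-b}$ for $x\notin\Gamma$ and $0\le b\le1$.
\item[(d)] If $w\in\Gamma$ and $R\ge12t/\theta>0$, then at least $\frac\theta{36}(R/t)^d$ gaps of length at least $4t$ have their left endpoint in $[w-R,w+R]$. The same holds for right endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $\theta=1$ is immediate, so let $\theta<1$. The ball $B_r(w)$ contains a cylinder of length at least $\ell_0r$, and it meets at most two cylinders with length in $[2r,2r/\ell_0)$. This gives (a). By (a) and Fubini's theorem, for $t\le r$,
\[
t^d\,|\{D<t\}\cap B_r(x)|\lesssim\int_{B_r(x)}\HH(B_{2t}(y))\,dy\lesssim tr^d .
\]
Now (b) follows from the layer cake formula, and (c) follows from (a) by the same formula.

For (d), let $\ell\in[12\ell_0t/\theta,12t/\theta)$ be a cylinder length. We have $1-3\ell_0\ge1-3^{-\theta}\ge2\theta/3$. Hence both gaps adjacent to a cylinder of length $\ell$ have length at least $\ell(1-3\ell_0)/(2\ell_0)\ge4t$. The largest cylinder $Q\ni w$ with $|Q|\le R$ contains $(|Q|/\ell)^d\ge\frac\theta{36}(R/t)^d$ cylinders of length $\ell$.
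\end{proof}

Call $u\in C^1(\R\setminus\Gamma)$ a \emph{profile} if, for some $C$:
\begin{itemize}
\item[(P1)] $|u'|\le CD^{\alpha-1}$ on $\R\setminus\Gamma$, and $|u'|\ge C^{-1}D^{\alpha-1}$ on the first quarter of each gap (on $(0,\infty)$ if $\theta=1$);
\item[(P2)] $\fint_{B_r(w)}\fint_{B_r(w)}|\delta u|^{2p}dx\,dy\le Cr^{2p\alpha}$ for all $w\in\Gamma$ and $r>0$.
\end{itemize}

\begin{lemma}\label{lem:prof}
Every profile satisfies \eqref{eq:iff} and $\int_\R|u|^{p-1}(1+|x|)^{-1-sp}dx<\infty$.
\end{lemma}
\begin{proof}
Since $\alpha<s$, comparing means over dyadic balls by (P2) gives $\fint_{B_r(0)}|u|^{2p}\le Cr^{2ps}$ for $r\ge1$. This proves the second claim.

Consider $[u]^q_{W^{t,q}(-R,R)}$, and suppose first that $(t-\alpha)q<\theta$. By (P1), the pairs with $|x-y|<D(x)/2$ contribute at most $C\int_{-R}^RD^{(\alpha-t)q}$, which is finite by (b). By (a), the remaining pairs with $r\le|x-y|<2r$ are covered by $Cr^{-d}$ squares $B_{8r}(w)^2$ with $w\in\Gamma$. By (P2) they contribute at most $Cr^{\theta+(\alpha-t)q}$, which is summable over dyadic $r\le2R$.

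Conversely, let $w$ be the left endpoint of a gap of length at least $4r$. Consider the pairs $x=w+r$, $y\in(w+\frac r2,w+\frac{3r}4)$. By (P1) and (d) they contribute at least $C^{-1}\int_0^{r_0}r^{-d+(\alpha-t)q}dr$ for some $r_0>0$. This is infinite if $(t-\alpha)q\ge\theta$.
\end{proof}

In particular $u\in W^{t,p}_{\loc}$ for $t=s-2|\ep|$, and then $\hat t<1$. So $\A_au[\xi]$ converges absolutely for bounded $a$ and $\xi\in C_c^\infty$. Our goal is to find
\begin{equation}\label{eq:goal}
\text{a profile $u$ and a symmetric $a$ with }1\le a\lesssim\kappa^{-p}\text{ and }\A_au=0\text{ in }\R .
\end{equation}
We will also use the following consequence of the mean value theorem. If $J(u')$ is $N$-Lipschitz on $[x-h,x+h]$, then
\begin{equation}\label{eq:cancel}
|J(u(x+h)-u(x))+J(u(x-h)-u(x))|\le2Nh^p .
\end{equation}

\section{The case $sp\ge1$}\label{sec:large}
Here $(p-1)\theta=p(1-s)$, $(p-1)d=sp-1$ and $\alpha=d+\ep$. We consider pairs $y<z$ and write $h=z-y$. For a function $b$ of such pairs define its \emph{flux}
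\[
\Phi[b](x)\coloneqq\iint_{y<x<z}b(y,z)\,dy\,dz .
\]
If $\Phi[|b|]\in L^1_{\loc}$, then $\iint_{y<z}b\,(\xi(z)-\xi(y))\,dy\,dz=\int\Phi[b]\,\xi'\,dx$. Given $u$, put
\[
b_0\coloneqq J(u(z)-u(y))\,h^{-1-sp}.
\]
For symmetric $a$ we have $\A_au[\xi]=2\iint_{y<z}ab_0\,(\xi(z)-\xi(y))\,dy\,dz$.

\begin{lemma}\label{lem:flux}
There is an absolute constant $c_1>0$ such that the following holds. Let $I$ be an open interval. Let $\rho>0$ be $\frac12$-Lipschitz on $I$, with $\int dx/\rho$ divergent at both ends. Let $\Psi>0$ be locally Lipschitz on $I$, with $\rho|\Psi'|\le c_1\Psi$. Then there is $b$, supported in $I\times I$, with $\Phi[b]=\Psi$ on $I$ and
\[
\Psi(y)h^{-2}\one_{\{2h\le\rho(y)\le4h\}}\lesssim b(y,z)\lesssim\Psi(y)h^{-2}\one_{\{h/2\le\rho(y)\le16h\}}\qquad(y,z\in I).
\]
\end{lemma}
\begin{proof}
Let $\Theta:I\to\R$ be a primitive of $8/\rho$. It is a bijection, and $\psi=\Psi\circ\Theta^{-1}$ satisfies $|\psi'|\le c_1\psi$. Let $\chi\in C^1[0,\infty)$ vanish on $[8,\infty)$ and satisfy $\chi''=\frac2{63}\one_{(1,8)}$. Then $\chi(0)=1$, so the function
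\[
-\partial_Y\partial_Z[\psi(Y)\chi(Z-Y)]=\psi(Y)\chi''(Z-Y)-\psi'(Y)\chi'(Z-Y)
\]
has flux $\psi$. On $\{0<Z-Y<1\}$ it is $O(c_1\psi(Y))$. Using
\[
\one_{(Y,Z)}=\int_{Y+2}^{Y+3}\big(\one_{(Y,W)}-\one_{[Z,W)}\big)\,dW,
\]
we replace this part by a function of the same size and the same flux, supported in $\{1<Z-Y<3\}$. If $c_1$ is small, the result $\tilde b$ has flux $\psi$ and satisfies $\tilde b\asymp\psi(Y)\one_{\{1<Z-Y<8\}}$.

Put $b(y,z)=\tilde b(\Theta(y),\Theta(z))\Theta'(y)\Theta'(z)$, which has flux $\Psi$. The function $\log\rho\circ\Theta^{-1}$ is $\frac1{16}$-Lipschitz. So $1<\Theta(z)-\Theta(y)<8$ implies $\frac12\le\rho/\rho(y)\le2$ on $[y,z]$, and hence $h/2\le\rho(y)\le16h$. Conversely, $2h\le\rho(y)\le4h$ implies $\frac34\le\rho/\rho(y)\le\frac54$ on $[y,z]$, and hence $1<\Theta(z)-\Theta(y)<8$.
\end{proof}

\begin{lemma}\label{lem:ex1}
If $sp\ge1$ and $\ep>0$, then \eqref{eq:goal} can be achieved.
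\end{lemma}
\begin{proof}
Let $u(x)=\int_0^xD^{\ep-\theta}$ and $L=\max\{h,D(y)\}$. Then
\[
hL^{\ep-\theta}\lesssim u(z)-u(y)\lesssim\kappa^{-1}hL^{\ep-\theta}.
\]
The lower bound holds since $D\le2L$ on $[y,z]$. The upper bound is clear if $h\le D(y)/2$, and otherwise follows from Lemma \ref{lem:cantor}(b). Thus $u$ is a profile. With $\beta=(p-1)(\theta-\ep)$ and $\bar b=h^{\gamma-2}(h/L)^\beta$ we get
\begin{equation}\label{eq:b0}
\bar b\lesssim b_0\lesssim\kappa^{1-p}\,\bar b .
\end{equation}

For $r>0$ and $0<\tau<\frac12$, let $b_{r,\tau}$ be given by Lemma \ref{lem:flux} with $I=\R$, $\Psi=1$ and $\rho=\max\{r,\tau D\}$. Its flux is constant, so $\iint b_{r,\tau}(\xi(z)-\xi(y))=0$ for $\xi\in C_c^\infty$. Define
\[
b\coloneqq\int b_{r,\tau}\,d\pi,\qquad d\pi\coloneqq d(r^\gamma)\,d(\tau^\beta).
\]
For $y\notin\Gamma$, the distribution function of $\rho(y)$ is
\[
V(t)\coloneqq\pi\{\rho(y)\le t\}=t^\gamma\min\{\tfrac12,\,t/D(y)\}^\beta .
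\]
It satisfies $\gamma V\le tV'\le(\gamma+\beta)V=\gamma\kappa^{-1}V$. Also $V(t)\asymp h^2\bar b$ for $h/2\le t\le16h$. Hence
\[
\gamma\bar b\lesssim\frac{V(4h)-V(2h)}{h^2}\lesssim b\lesssim\frac{V(16h)-V(h/2)}{h^2}\lesssim\gamma\kappa^{-1}\bar b .
\]
By \eqref{eq:b0}, $\gamma\kappa^{p-1}\lesssim b/b_0\lesssim\gamma\kappa^{-1}$. In particular $\iint b\,|\xi(z)-\xi(y)|<\infty$, and Fubini's theorem gives $\iint b\,(\xi(z)-\xi(y))=0$. Take for $a$ a suitable constant multiple of $b/b_0$, extended symmetrically.
\end{proof}

\begin{lemma}\label{lem:ex2}
If $sp\ge1$ and $\ep<0$, then \eqref{eq:goal} can be achieved.
\end{lemma}
\begin{proof}
\textbf{Step 1: the profile.} With $\varphi(x)=\sgn(x)|x|^\ep$, let
\[
u(x)\coloneqq\int\big[\varphi(x-w)+\varphi(w)\one_{\{|w|>1\}}\big]\,d\HH(w).
\]
By Lemma \ref{lem:cantor}(c), on $\R\setminus\Gamma$ we have
\begin{equation}\label{eq:uprime}
-u'\asymp\kappa D^{\ep-\theta},\qquad|u''|\le2|u'|/D .
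\end{equation}
Fix $w_0\in\Gamma$ and $r>0$, and put $S(x)=\int_{B_{8r}(w_0)}\sgn(x-w)\,d\HH(w)$. For a suitable constant $k_0$,
\[
\Big(\fint_{B_{4r}(w_0)}|r^{-\ep}u-S-k_0|^{2p}dx\Big)^{\frac1{2p}}\lesssim\kappa r^d .
\]
Indeed, for $w\in B_{8r}(w_0)$ we use Minkowski's inequality and $\||x|^\ep-1\|_{L^{2p}(-12,12)}\lesssim|\ep|$. The remaining part of $r^{-\ep}u$ has derivative $O(\kappa r^{-\theta})$ on $B_{4r}(w_0)$, by Lemma \ref{lem:cantor}(a).

Since $|S|\lesssim r^d$, (P2) holds with $C\lesssim1$, and $u$ is a profile. Moreover, $S$ increases by at least $\frac23r^d$ across $B_r(w_0)$. So for small $\kappa_0$, Chebyshev's inequality gives
\begin{equation}\label{eq:good}
u(z)-u(y)\ge\tfrac13r^\alpha\quad\text{on at least half of }(w_0-2r,w_0-r)\times(w_0+r,w_0+2r).
\end{equation}

\textbf{Step 2: the flux of $b_0$.} We claim that on $\R\setminus\Gamma$
\begin{equation}\label{eq:fluxb0}
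\Phi[|b_0|]\lesssim|\gamma|^{-1}D^\gamma,\qquad|\Phi[b_0]'|\lesssim\theta^{-1}D^{\gamma-1}.
\end{equation}
Fix $x$ and write $D=D(x)$. By \eqref{eq:uprime}, the pairs with $h<D/2$ contribute $O(\theta^{-1}D^\gamma)$ to $\Phi[|b_0|](x)$. By (P2), those with $r\le h<2r$, where $r\ge D/2$, contribute $O(r^\gamma)$. Summing over dyadic $r$ gives the first bound.

Restricting to $h>h_0$ and letting $h_0\to0$ shows that
\[
\Phi[b_0]'(x)=\mathrm{p.v.}\int J(u(y)-u(x))|x-y|^{-1-sp}dy .
\]
The limit is justified by the following bounds, which are uniform in $h_0$. By \eqref{eq:cancel} and \eqref{eq:uprime}, the part $|x-y|<D/2$ is $O(\theta^{-1}D^{\gamma-1})$. Next, $|u(x)-(u)_{B_{D/2}(x)}|\lesssim D^\alpha$. By (P2), consecutive means over the balls $B_{2^jD}(x)$, $j\ge-1$, differ by $O(D^\ep(2^jD)^d)$. Thus
\[
\fint_{B_r(x)}|u-u(x)|^{p-1}dy\lesssim D^\gamma r^{sp-1}\log^{p-1}(4r/D)\qquad(r\ge D/2).
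\]
So the part $|x-y|\ge D/2$ is $O(D^{\gamma-1})$, and \eqref{eq:fluxb0} follows.

\textbf{Step 3: cancelling the flux.} Let $b_1=h^{\gamma-2}$ on the set where $h\ge\max\{D(y),D(z)\}$ and $u(z)-u(y)\ge h^\alpha/12$, and let $b_1=0$ elsewhere. On that set $b_1\lesssim b_0$. We have
\[
\Phi[b_1]\asymp|\gamma|^{-1}D^\gamma,\qquad|\Phi[b_1]'|\lesssim D^{\gamma-1}.
\]
The upper bounds hold because only pairs with $h\ge D(x)/2$ contribute. For the lower bound, apply \eqref{eq:good} with $w_0$ nearest to $x$ and $r=2^jD(x)$, $j\ge0$. Hence, for a large $A_1=A_1(p)$, the function $\Psi\coloneqq\Phi[b_0+A_1b_1]$ satisfies
\[
\Psi\asymp|\gamma|^{-1}D^\gamma,\qquad D|\Psi'|\lesssim\kappa\Psi .
\]
For small $\kappa_0$, Lemma \ref{lem:flux} applies on each gap with $\rho=\tau D$, $0<\tau<\frac12$. Average the resulting functions against the probability measure $d((2\tau)^\beta)$, where now $\beta=(p-1)\theta$. We obtain $b_2\ge0$ with $\Phi[b_2]=\Psi$ on $\R\setminus\Gamma$. It is supported on pairs lying in one gap with $h\le D(y)$. There, by \eqref{eq:uprime},
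\[
b_2\lesssim\beta\,\Psi(y)\,h^{-2}\Big(\frac h{D(y)}\Big)^\beta\lesssim\kappa^{-1}D(y)^\gamma h^{-2}\Big(\frac h{D(y)}\Big)^\beta\lesssim\kappa^{-p}(-b_0).
\]
Therefore $b_0+A_1b_1-b_2=ab_0$ with $1\le a\lesssim\kappa^{-p}$. This function has zero flux almost everywhere, and $\Phi[|ab_0|]\lesssim|\gamma|^{-1}D^\gamma\in L^1_{\loc}$. Extending $a$ symmetrically, we get $\A_au=0$.
\end{proof}

\section{The case $sp<1$}\label{sec:small}
Here $\theta=sp$ and $\alpha=\ep$. Define $v\in C^1(0,1)$ by
\[
v(t)=t^\ep\ \text{ on }(0,\tfrac14],\qquad J(v'(t))=J(v'(\tfrac14))-A_2(t-\tfrac14)\ \text{ on }[\tfrac14,\tfrac12],\qquad v(1-t)=-v(t).
\]
The number $0<A_2\lesssim1$ is chosen by the intermediate value theorem so that $v(\frac12)=0$. On each gap $(w,w+\ell)$ put $u(x)=\ell^\ep v((x-w)/\ell)$. Since $v$ is concave on $[\frac14,\frac12]$, it satisfies $0\le v\le4^{-\ep}(1+\ep_+)$ there. It follows that
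\begin{equation}\label{eq:u2}
|u|\le e^\kappa D^\ep,\qquad|u'|\lesssim D^{\ep-1},\qquad|(J(u'))'|\lesssim D^{\gamma-p}.
\end{equation}
Thus $u$ is a profile; for (P2) with $\ep<0$ use Lemma \ref{lem:cantor}(b). We find the coefficient by duality. Let $d\mu=|x-y|^{-1-\theta}dx\,dy$ and
\[
\mathcal Q(\xi)\coloneqq\iint\big(J(\delta u)\,\delta\xi\big)_+\,d\mu .
\]

\begin{lemma}\label{lem:HB}
If $|\A_1u[\xi]|\le N\mathcal Q(\xi)$ for all $\xi\in C_c^\infty(\R)$, then $\A_au=0$ for some symmetric $a$ with $1\le a\le1+N$.
\end{lemma}
\begin{proof}
On the subspace $\{J(\delta u)\delta\xi\}$ of $L^1(\mu)$, the functional $F\mapsto-\int F\,d\mu$ is dominated by the sublinear functional $N\int F_+\,d\mu$. By the Hahn--Banach theorem it has an extension with the same bound. This extension has the form $\int a_1F\,d\mu$ with $0\le a_1\le N$. Take the symmetrization of $1+a_1$.
\end{proof}

Fix $\xi\in C_c^\infty(\R)$. For $k\in\mathbb Z$ let $r_k=e^{3k/\theta}$. Then $r_{k+1}^\theta\asymp r_k^\theta$ and $r_{k+1}^\gamma\asymp r_k^\gamma$. Define
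\[
U_k^\pm\coloneqq\{r_k\le D<e^{1/\theta}r_k,\ u=\pm D^\ep\},\qquad
V_k\coloneqq\begin{cases}\{0<D\le e^{-2/\theta}r_k\}&\text{if }\ep>0,\\ \{D\ge r_{k+1}\}&\text{if }\ep<0,\end{cases}
\]
and $k^*\coloneqq k-\sgn\ep$. Then $U^\pm_{k^*}\subset V_k$. By \eqref{eq:u2}, $\pm(u(z)-u(y))\gtrsim\kappa r_k^\ep$ for $y\in V_k$ and $z\in U_k^\pm$. Write $\xi^\pm(y,z)=(\pm(\xi(z)-\xi(y)))_+$. The sets $U_k^\pm$ are disjoint, so
\begin{equation}\label{eq:Qk}
\sum_kQ_k\lesssim\kappa^{1-p}\mathcal Q(\xi),\qquad\text{where}\quad Q_k\coloneqq r_k^\gamma\sum_\pm\int_{V_k}\int_{U_k^\pm}\frac{\xi^\pm(y,z)}{|y-z|^{1+\theta}}\,dz\,dy .
\end{equation}
We average with the kernels $N_k(h)=\theta r_k^\theta\max\{r_k,|h|\}^{-1-\theta}$, for which $\int N_k\le4$.

\begin{lemma}\label{lem:avg}
\begin{enumerate}
\item If $D(x)\le r_k$, there are probability densities $P_k^\pm(x,\cdot)$, supported on $U_k^\pm$, with $P_k^\pm(x,z)\lesssim N_k(x-z)$.
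\item Let a measure $\mathfrak m$ satisfy $\mathfrak m(B_\rho(y))\le L\rho$ for all $y$ and all $\rho\ge r_{k-1}$. Then for $i,j\in\{k-1,k,k+1\}$,
\[
\int N_i(x-y)N_j(x-z)\,d\mathfrak m(x)\lesssim L\,\theta r_k^\theta\,|y-z|^{-1-\theta}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r_k\le t<e^{1/\theta}r_k$. In a gap of length at least $4t$, the point at distance $t$ from the left endpoint lies in $U_k^+$, and the point at distance $t$ from the right endpoint lies in $U_k^-$. For $\rho\ge\rho_0\coloneqq24e^{1/\theta}r_k/\theta$, Lemma \ref{lem:cantor}(d) with $R=\rho/2$ therefore gives
\[
|U_k^\pm\cap B_\rho(x)|\gtrsim\int_{r_k}^{e^{1/\theta}r_k}\theta(\rho/t)^d\,dt\gtrsim\rho^dr_k^\theta .
\]
Hence
\[
\int_{U_k^\pm}N_k(x-z)\,dz\ge\int_{\rho_0}^\infty|N_k'(\rho)|\,|U_k^\pm\cap B_\rho(x)|\,d\rho\gtrsim(r_k/\rho_0)^{2\theta}\gtrsim1 .
\]
Normalizing $N_k(x-\cdot)\one_{U_k^\pm}$ proves (1). In (2), one of $|x-y|$, $|x-z|$ is at least $|y-z|/2$. The corresponding factor is $O(\theta r_k^\theta|y-z|^{-1-\theta})$. The other factor has integral at most $2L$, by the layer cake formula.
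\end{proof}

Whenever the densities are defined, put
\[
\Delta_k(x,y)\coloneqq\sum_\pm\int P_k^\pm(x,z)\,\xi^\pm(y,z)\,dz,\qquad
\bar\Delta_k(x)\coloneqq\sum_\pm\iint P_{k^*}^\pm(x,y)P_k^\pm(x,z)\,\xi^\pm(y,z)\,dy\,dz .
\]

\begin{lemma}\label{lem:ex3}
If $\ep>0$, then $|\A_1u[\xi]|\lesssim\kappa^{-p}\mathcal Q(\xi)$.
\end{lemma}
\begin{proof}
Uniformly in $h_0>0$,
\[
\Big|\int_{|x-y|>h_0}J(u(x)-u(y))|x-y|^{-1-\theta}dy\Big|\lesssim\theta^{-1}D(x)^{\gamma-\theta}.
\]
For $|x-y|<D(x)/2$ this follows from \eqref{eq:cancel} and \eqref{eq:u2}, and elsewhere from $|\delta u|\lesssim|x-y|^\ep$. Thus
\[
|\A_1u[\xi]|\lesssim\int|\xi|\,d\mathfrak m,\qquad d\mathfrak m\coloneqq\theta^{-1}D^{\gamma-\theta}dx .
\]
For $x\notin\Gamma$ let $k(x)$ be the least $k$ with $x\in V_k$. The averages $\int P_k^\pm(x,z)\xi(z)\,dz$ vanish for large $k$, since $|z|\ge r_k$ on $U_k^\pm$. Telescoping them with the sign $+$ bounds $-\xi(x)$, and with the sign $-$ bounds $\xi(x)$. We obtain
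\[
|\xi(x)|\le\Delta_{k(x)}(x,x)+\sum_{k>k(x)}\bar\Delta_k(x).
\]
On $\{k(x)=k\}$ the density of $\mathfrak m$ is $O(\theta^{-1}r_k^{\gamma-\theta})$, so $\int_{\{k(x)=k\}}\Delta_k(x,x)\,d\mathfrak m\lesssim Q_k$. By Lemma \ref{lem:cantor}(b), Lemma \ref{lem:avg}(2) applies with $L\lesssim\theta^{-1}\kappa^{-1}r_k^{\gamma-\theta}$. This gives $\int_{\{k(x)<k\}}\bar\Delta_k\,d\mathfrak m\lesssim\kappa^{-1}Q_k$. Now sum over $k$ and use \eqref{eq:Qk}.
\end{proof}

\begin{lemma}\label{lem:ex4}
If $\ep<0$, then $|\A_1u[\xi]|\lesssim\kappa^{-p}\mathcal Q(\xi)$.
\end{lemma}
\begin{proof}
Let $\Sigma_k=\{r_{k+1}\le D<r_{k+2}\}\subset V_k$, and set
\[
I_1\coloneqq\iint_{D(x)\le D(y)}\frac{D(x)^\gamma\,|\xi(x)-\xi(y)|}{\max\{D(x),|x-y|\}^{1+\theta}}\,dx\,dy,\qquad
I_2\coloneqq\iint\frac{D(x)^{\theta+\gamma}\,|\xi(x)-\xi(w)|}{|x-w|^{1+\theta}}\,dx\,d\HH(w).
\]
By \eqref{eq:Qk} it suffices to prove $|\A_1u[\xi]|\lesssim I_1\lesssim I_2\lesssim\kappa^{-1}\sum_kQ_k$.

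\textbf{Step 1.} Take a Whitney partition of unity $\{\psi_W\}$ on $\R\setminus\Gamma$. Here $\psi_W\ge0$ is supported in an interval $W$ with $10|W|\le\dist(W,\Gamma)\lesssim|W|$, $|\psi_W'|\lesssim|W|^{-1}$, and the intervals $3W$ have bounded overlap. With $g_{W,h}(x)=\psi_W(x)J(u(x+h)-u(x))$,
\[
\A_1u[\xi]=2\sum_W\int_0^\infty\int g_{W,h}(x)\,(\xi(x+h)-\xi(x))\,dx\,\frac{dh}{h^{1+\theta}} .
\]
If $x\in W$ and $h>|W|$, then $h\gtrsim D(x)$. Also $|u(x+h)-u(x)|\lesssim\min\{D(x),D(x+h)\}^\ep$. So these terms sum to $O(I_1)$.

If $h\le|W|$, the inner integral equals $\int(g_{W,h}(x-h)-g_{W,h}(x))(\xi(x)-(\xi)_{3W})\,dx$. The first factor is supported in $3W$, and it is $O(|W|^{\gamma-p}h^p)$ by \eqref{eq:cancel} and \eqref{eq:u2}. These terms are therefore bounded by a multiple of
\[
\sum_W|W|^{\gamma-\theta-1}\int_{3W}\int_{3W}|\delta\xi|\,dx\,dy\lesssim I_1 .
\]

\textbf{Step 2.} For $x\notin\Gamma$, let $\pi_x$ be the probability measure proportional to $|x-w|^{-1-\theta}d\HH(w)$. By Lemma \ref{lem:cantor}(c), the factor of proportionality is comparable to $\theta D(x)^{2\theta}$. In $I_1$ use
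\[
|\xi(x)-\xi(y)|\le\int\big(|\xi(x)-\xi(w)|+|\xi(y)-\xi(w)|\big)\,d\pi_x(w).
\]
The first summand gives $O(I_2)$, because $\int\max\{D(x),|x-y|\}^{-1-\theta}dy\le4\theta^{-1}D(x)^{-\theta}$. In the second summand we integrate in $x$ first. Lemma \ref{lem:avg}(2) for Lebesgue measure bounds the resulting weight of $|\xi(y)-\xi(w)|$ by a multiple of
\[
\sum_{r_{k+1}\le D(y)}\frac{r_k^\gamma}\theta\int_{\Sigma_k}N_k(x-y)N_k(x-w)\,dx\lesssim\sum_{r_{k+1}\le D(y)}\frac{r_k^{\theta+\gamma}}{|y-w|^{1+\theta}}\lesssim\frac{D(y)^{\theta+\gamma}}{|y-w|^{1+\theta}} .
\]
Hence $I_1\lesssim I_2$.

\textbf{Step 3.} For $w\in\Gamma$, the averages $\int P_j^\pm(w,z)\xi(z)\,dz$ tend to $\xi(w)$ as $j\to-\infty$, since $P_j^\pm(w,z)\lesssim N_j(w-z)$. Telescoping with both signs gives
\[
|\xi(x)-\xi(w)|\le\Delta_k(w,x)+\sum_{j<k}\bar\Delta_j(w).
\]
For $x\in\Sigma_k$, the weight in $I_2$ is comparable to $\theta^{-1}r_k^\gamma N_k(x-w)$. At each level $j$, Lemma \ref{lem:avg}(2) applies to $\HH$ with $L\lesssim r_j^{-\theta}$. It gives
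\[
\frac{r_k^\gamma}\theta\int\!\!\int_{\Sigma_k}N_k(x-w)\Delta_k(w,x)\,dx\,d\HH(w)\lesssim Q_k,\qquad\int\bar\Delta_j\,d\HH\lesssim\theta r_j^{-\gamma}Q_j .
\]
Since $(r_k/r_j)^\gamma=e^{-3(p-1)\kappa(k-j)}$, we conclude that
\[
I_2\lesssim\sum_k\sum_{j\le k}(r_k/r_j)^\gamma Q_j\lesssim\kappa^{-1}\sum_jQ_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Statement \eqref{eq:goal} follows from Lemmas \ref{lem:ex1} and \ref{lem:ex2} if $sp\ge1$, and from Lemmas \ref{lem:HB}, \ref{lem:ex3} and \ref{lem:ex4} if $sp<1$. So $1\le a\le M\coloneqq C_0\kappa^{-p}$. In $\R^n$ put
\[
U(x)=u(x_1),\qquad K(x,y)=M^{-1/2}a(x_1,y_1)|x-y|^{-n-sp}.
\]
Write $x=(x_1,x')$. On a cube, integrating $|x-y|^{-n-tq}$ in $x'$ and $y'$ gives a kernel comparable to $|x_1-y_1|^{-1-tq}$. So $U$ inherits \eqref{eq:iff} from Lemma \ref{lem:prof}, and its tail is finite as well. Thus the weak formulation converges absolutely. Substitute $y'=x'+h'$, and integrate first in $x'$ and then in $h'$. The result is a constant multiple of $\A_au[\tilde\xi]=0$, where $\tilde\xi(x_1)=\int\xi(x_1,x')\,dx'$.
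\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The lower bound is contained in Theorem \ref{thm:pos}. For $M$ bounded in terms of $p$, the upper bound follows from $\ep^*\le\min\{1-s,\frac s{p-1}\}$. For large $M$ put $\kappa=(C_0/M)^{1/p}$, and apply Theorem \ref{thm:neg} with $\ep=\pm\kappa\theta$.

The sign $+$ gives a weak solution with $f=0$ that lies neither in $W^{s+\kappa\theta,p}_{\loc}$ nor in $W^{s,q}_{\loc}$ with $\frac1q=\frac1p-\kappa$. It is locally bounded by construction, so it also solves the regional equation in $B_1(0)$ with a locally bounded right-hand side. Hence $\ep^*\le\kappa\theta$ for both operators.

The sign $-$ gives a solution with $f=0$ that lies in $W^{s-2\kappa\theta,p}_{\loc}$ and in $W^{s,q}_{\loc}$ with $\frac1q=\frac1p+2\kappa$, but not in $W^{s,p}_{\loc}$. The two solutions together account for the four sides of $\mathcal R$.
\end{proof}

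\end{document}
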